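\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\ZZ}{\mathbb Z_2}

\title{Ramsey Classes and EPPA Classes of Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setlength{\emergencystretch}{3em}
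\begin{abstract}
We prove that the linear orderings of an unbounded hereditary class of
$k$-uniform hypergraphs form a Ramsey class only if the class or its complement
has free amalgamation.  This is the converse of the Ne\v set\v ril--R\"odl
theorem, and it confirms, for uniform hypergraphs, a conjecture of
Ne\v set\v ril from 1989.  The same method shows that among countably infinite
homogeneous $3$-uniform hypergraphs with no algebraicity and weak elimination
of imaginaries, the generic two-graph is the only further example with EPPA.
\end{abstract}

\maketitle

\section{Introduction}

A class of finite structures is \emph{hereditary} if it is closed under
isomorphisms and induced substructures.  A hereditary class of finite linearly
ordered structures with the joint embedding property is a \emph{Ramsey class}
if for all its members $A,B$ it has a member $C$ such that, whenever the copies
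of $A$ in $C$ are coloured with two colours, all copies of $A$ inside some copy
of $B$ get the same colour.

A class has the \emph{extension property for partial automorphisms}
(\emph{EPPA}) if each member $A$ is an induced substructure of a member $B$
such that all isomorphisms between induced substructures of $A$ extend to
automorphisms of $B$.  If the extensions can moreover be chosen to respect
composition, the class has \emph{coherent EPPA}~\cite{SS}.  The survey~\cite{HK}
describes the programme of classifying the classes with these properties.

We study both properties for $k$-uniform hypergraphs, or \emph{$k$-graphs}.
Given a class $\cK$ of finite $k$-graphs, let $\cK^<$ consist of the members of
$\cK$ equipped with arbitrary linear orders, and let $\cK^c$ consist of their
complements.  If $B_1$ and $B_2$ induce the same $k$-graph on their common
vertices, their \emph{free amalgam} is their union, with no further edges.
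Ne\v set\v ril and R\"odl~\cite{NR77,NR83} proved that $\cK^<$ is a Ramsey
class whenever $\cK$ is a \emph{free amalgamation class}, that is, a hereditary
class closed under free amalgams.

In 1989 Ne\v set\v ril~\cite{N89} showed that for graphs there are no other
examples up to complementation.  He conjectured that for hypergraphs, too, the
known freely ordered Ramsey classes are the only ones (see
\cite[Section~4]{HK}).  His proof goes through the list of homogeneous graphs of
Lachlan and Woodrow~\cite{LW}.  No such list is available for $k\ge3$: there
are continuum many homogeneous $3$-graphs, and Akhtar and Lachlan~\cite{AL}
obtained only partial results on them.

We prove the conjecture for uniform hypergraphs of every arity, without
classifying the homogeneous ones.

\begin{theorem}\label{thm:ramsey}
Let $k\ge2$ and let $\cK$ be a hereditary class of finite $k$-graphs with
arbitrarily large members.  Then $\cK^<$ is a Ramsey class if and only if $\cK$
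or $\cK^c$ is a free amalgamation class.
\end{theorem}

Free amalgamation classes have coherent EPPA by a theorem of Siniora and
Solecki~\cite{SS}, which builds on work of Hodkinson and Otto~\cite{HO}.  For
hypergraphs, the Ramsey property is thus the stronger of the two.

\begin{corollary}
If $\cK$ is as in Theorem~\ref{thm:ramsey} and $\cK^<$ is a Ramsey class, then
$\cK$ has coherent EPPA.
\end{corollary}

The converse fails for the class $\cT$ of \emph{two-graphs}, the $3$-graphs
with an even number of edges on every four vertices.  Evans, Hubi\v cka,
Kone\v cn\'y and Ne\v set\v ril~\cite{EHKN} proved EPPA for $\cT$, and Brenner,
Hubi\v cka and Kone\v cn\'y~\cite{BHK} recently proved coherent EPPA.  Our
second theorem shows that, under a standard non-degeneracy assumption, this is
the only exception for $k=3$.

Call a countable structure $M$ \emph{hereditarily primitive} if, for every
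finite $A\subseteq M$, each orbit of the pointwise stabiliser of $A$ on
$M\setminus A$ is infinite, and the stabiliser acts primitively on it.  For
$\omega$-categorical $M$ this amounts to no algebraicity and weak elimination
of imaginaries.

\begin{theorem}\label{thm:eppa}
Let $M$ be a hereditarily primitive countably infinite homogeneous $3$-graph
with age $\cK$.  The following are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)},itemsep=1pt,topsep=3pt]
\item $\cK$ has coherent EPPA;
\item $\cK$ has EPPA;
\item $\Aut(M)$ is amenable;
\item $\cK$ or $\cK^c$ is a free amalgamation class, or $\cK=\cT$.
\end{enumerate}
\end{theorem}

Both proofs examine the ways in which the edges through one vertex of the
homogeneous hypergraph can be changed without leaving the class.  Amenability
supplies an invariant random change.  Using an independence theorem of Jahel and
Tsankov~\cite{JT}, we localise it until it only affects the $k$-sets containing
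a fixed set of at least two vertices.  A localised change which is uniform
either switches these $k$-sets or erases them, and erasing gives free
amalgamation.  The division into switching and erasing is familiar from the
study of reducts~\cite{Thomas,BP}.  Looking at the first step of a path between
two configurations is reminiscent of the treatment of dismantlable graphs by
Brightwell and Winkler~\cite{BW}.

Section~\ref{sec:prelim} collects consequences of hereditary primitivity.
Section~\ref{sec:local} contains the localisation argument, which works for
every $k$.  We deduce Theorem~\ref{thm:ramsey} in Section~\ref{sec:ramsey} and
Theorem~\ref{thm:eppa} in Section~\ref{sec:eppa}.  Section~\ref{sec:conclusion}
discusses the limits of the two theorems.

\section{Hereditarily primitive hypergraphs}\label{sec:prelim}

We identify a $k$-graph on $V$ with its edge indicator $\binom Vk\to\ZZ$, so
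$k$-graphs on $V$ can be added.  Two of them \emph{differ only at} a set $J$ if
they agree on every $k$-set which does not contain $J$.  We write $v$ for
$\{v\}$ where convenient.

In this section and the next, $M$ is a hereditarily primitive countably infinite
homogeneous $k$-graph with edge indicator $h$ and age $\cK$.  Let $\cK(V)$ be
the set of members of $\cK$ with vertex set $V$.  Put $G=\Aut(M)$ and let $G_A$
be the pointwise stabiliser of $A$.  Every bijection between two subsets of $M$
of size less than $k$ extends to an element of $G$.  Since $G_A$ has no finite
orbit outside a finite set $A$, it can move any finite subset of $M\setminus A$
off any given finite set.  In particular, $\cK$ has strong amalgamation.

\begin{lemma}\label{lem:subgroups}
Let $U\le G$ be open and let $A$ be an inclusion-minimal finite set with
$G_A\le U$.  Then $U$ stabilises $A$ setwise.  Consequently, for finite sets
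$A_1,\dots,A_m$,
\[
 \langle G_{A_1},\dots,G_{A_m}\rangle=G_{A_1\cap\dots\cap A_m}.
\]
\end{lemma}

\begin{proof}
Suppose that $y\in A\setminus gA$ for some $g\in U$, and put
$A_0=A\setminus y$.  The orbit of $y$ under $U\cap G_{A_0}$ is a block for
$G_{A_0}$.  It contains the infinite orbit of $y$ under $G_{A_0\cup gA}$, so by
primitivity it is the whole $G_{A_0}$-orbit of $y$.  Hence $G_{A_0}\le U$,
contrary to minimality.

For the second statement let $U$ be the group on the left.  Each $G_{A_i}$
stabilises the finite set $A$, so $A\subseteq A_i$.  Thus $U$ contains the
group on the right.
\end{proof}

Lemma~\ref{lem:subgroups} shows that $M$ weakly eliminates imaginaries.  The
same proof applies to the action of $G_J$ on $M\setminus J$ for any finite $J$.
The independence theorem of Jahel and Tsankov, which holds for all
$\omega$-categorical structures with no algebraicity and weak elimination of
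imaginaries, therefore takes the following form.

\begin{theorem}[{Jahel--Tsankov~\cite[Theorem~3.4]{JT}}]\label{thm:JT}
Let $J\subseteq M$ be finite and let $G_J$ act continuously on a compact
metrisable space, preserving a probability measure.  For finite $A\supseteq J$
let $\cF_A$ be the $\sigma$-field of events which are $G_A$-invariant up to
null sets.  Then $\cF_A$ and $\cF_B$ are conditionally independent over
$\cF_{A\cap B}$.
\end{theorem}

If the measure is ergodic then $\cF_J$ is trivial.  In that case the fields
$\cF_{A_i}$ are mutually independent whenever the sets $A_i\setminus J$ are
pairwise disjoint.

We also need two combinatorial lemmas.

\begin{lemma}\label{lem:paths}
Let $V$ be finite with $|V|\ge2$, and let $s,s'\in\cK(V)$.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=1pt,topsep=3pt]
\item There is a sequence in $\cK(V)$ from $s$ to $s'$ in which any two
consecutive terms differ only at some vertex.
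\item If $s$ and $s'$ differ only at $v$, there is a sequence in $\cK(V)$ from
$s$ to $s'$ in which any two consecutive terms differ only at some pair
$\{v,y\}$ with $y\ne v$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), embed $s$ and $s'$ disjointly into $M$ and replace the vertices of the
first copy by those of the second, one at a time.

For (b), embed the restriction of $s$ to $V\setminus v$ into $M$, with image
$B$.  The members of $\cK(V)$ which differ from $s$ only at $v$ correspond to
the $G_B$-orbits on $M\setminus B$.  Let $R$ be the union of the orbits
corresponding to those members which can be reached from $s$.  If $y\in B$ and
$g\in G_{B\setminus y}$, then $gR\mathbin\triangle R$ is finite.  By
Lemma~\ref{lem:subgroups} this holds for every $g\in G$.

Suppose that there is $w'\notin R\cup B$.  Take $w\in R$ and $g\in G$ with
$gw=w'$.  The set $gR\setminus R$ is $G_{B\cup gB}$-invariant and contains the
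vertex $w'\notin B\cup gB$.  It is therefore infinite, a contradiction.
\end{proof}

\begin{lemma}\label{lem:symmetric}
Let $J\subseteq M$ be finite and let $(y_1,\dots,y_m)$ be a tuple of distinct
vertices outside $J$.  Its $G_J$-orbit contains an infinite sequence of
pairwise disjoint tuples such that every permutation of finitely many terms of
the sequence is induced by an element of $G_J$.
\end{lemma}

\begin{proof}
For $i=1,\dots,m$ in turn, choose a large finite subset $Y_i$ of the orbit of
$y_i$ under the pointwise stabiliser of
$J\cup Y_1\cup\dots\cup Y_{i-1}\cup\{y_{i+1},\dots,y_m\}$.  The sets $Y_i$ are
disjoint, and $Y_1\times\dots\times Y_m$ lies in the given orbit.  By the
product Ramsey theorem we can shrink each $Y_i$ to a prescribed size $N$ so
that, for $S\subseteq J\cup\bigcup_iY_i$, the value $h(S)$ depends only on
$S\cap J$ and the numbers $|S\cap Y_i|$.  Then $N$ disjoint members of
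$Y_1\times\dots\times Y_m$ can be permuted arbitrarily by $G_J$.  K\H onig's
lemma and homogeneity give an infinite sequence.
\end{proof}

\section{Changing the edges through a vertex}\label{sec:local}

In this section we assume in addition that $G$ is amenable.  This means that
every continuous action of $G$ on a nonempty compact space has an invariant
probability measure.  Equivalently, every continuous affine action on a
nonempty compact convex set has a fixed point.  Amenability passes to the open
subgroups $G_J$~\cite{Rickert}.

Fix a vertex $z\in M$.  Let $X$ be the set of all $k$-graphs $t$ on $M$ which
differ from $h$ only at $z$ and whose finite induced subgraphs lie in $\cK$.
This is a compact metrisable space on which $G_z$ acts continuously.  A
function $d\colon\binom Mk\to\ZZ$ is \emph{neutral} if it differs from $0$ only
at $z$ and
\[
 \cK(V)+d|_V=\cK(V)\qquad\text{for every finite }V\subseteq M.
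\]
The neutral functions form a closed group $W$, which is invariant under
\emph{all} permutations of $M$ fixing $z$, and $X+W=X$.  For two-graphs, the
neutral functions are the Seidel switchings of the link of $z$.

Call $\cK$ \emph{affine} if every $\cK(V)$ is a coset of a subgroup of
$\ZZ^{\binom Vk}$.  The aim of this section is the following proposition.

\begin{proposition}\label{prop:local}
If $\cK$ is not affine, then there are a set $J\ni z$ with $2\le|J|\le k$ and a
nonempty closed $G_J$-invariant set $Z\subseteq X\setminus(h+W)$ whose members
differ from $h$ only at $J$.
\end{proposition}

We first explain how it will be used.  Call $t\in Z$ \emph{uniform} if there is
$\varphi\colon\ZZ\to\ZZ$ such that $t(S)=\varphi(h(S))$ for every $k$-set
$S\supseteq J$.

\begin{lemma}\label{lem:uniform}
If the set $Z$ of Proposition~\ref{prop:local} has a uniform member $t$, then
$\cK$ or $\cK^c$ is a free amalgamation class.
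\end{lemma}

\begin{proof}
If $|J|=k$ then $t(J)\ne h(J)$, and we take $\varphi$ to be constant with value
$t(J)$.  Given $s\in\cK$ and a set $I$ of $|J|$ of its vertices, let $s_I$ arise
from $s$ by replacing $s(S)$ with $\varphi(s(S))$ for every $S\supseteq I$.  We
claim that $s_I\in\cK$.  If $|J|=k$ and $s(I)\ne h(J)$, then $s_I=s$.  In all
other cases there is an embedding of $s$ into $M$ which maps $I$ onto $J$, and
the same map embeds $s_I$ into $t$.

If $\varphi$ were a bijection, $t-h$ would be zero or the indicator of the
$k$-sets containing $J$, and the claim would show that it is neutral.  As
$t\notin h+W$, the map $\varphi$ is constant.  Passing to complements if
necessary, assume that its value is $0$.

Now take a strong amalgam in $\cK$ of $B_1$ and $B_2$ over $A$, on the vertex
set $B_1\cup B_2$.  Apply the operation $s\mapsto s_I$ for every $|J|$-set $I$
meeting both $B_1\setminus A$ and $B_2\setminus A$.  Since $2\le|J|\le k$, this
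deletes exactly the edges which meet both of these sets.  The result is the
free amalgam.
\end{proof}

\subsection*{Defects}
The annihilator of $W$ is a submodule of the $\ZZ$-permutation module of
$\Sym(M\setminus z)$ on $(k-1)$-sets.  Every such submodule is finitely
generated~\cite{CE}, and $W$, being closed, is its own double annihilator.
Hence there is $n\ge k$ with the following property: a function which differs
from $0$ only at $z$ belongs to $W$ as soon as its restriction to each $n$-set
containing $z$ extends to a member of $W$.

Fix such an $n$, and call the $n$-subsets of $M$ containing $z$
\emph{windows}.  A window $b$ is a \emph{defect} of $t\in X$ if $(t-h)|_b$ does
not extend to a member of $W$.  Let $D(t)$ be the set of defects of $t$.  The
map $D$ is continuous and $G_z$-equivariant, it is unchanged by adding neutral
functions, and
\[
 D(t)=\varnothing\quad\Longleftrightarrow\quad t\in h+W.
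\]

We will use the next definition for two different spaces.  Let $G_z$ act
continuously on a compact metrisable space $\Omega$, and let $D$ be a
continuous equivariant map assigning a set of windows to each point of $\Omega$.
For finite $J\ni z$, a \emph{$J$-measure} on $\Omega$ is a $G_J$-invariant
probability measure under which almost surely every member of $D$ contains $J$.
Its \emph{weight} is $\max_b\Pr(b\in D)$.  The maximum exists because $G_J$ has
finitely many orbits on windows, and positive weight forces $|J|\le n$.

The $J$-measures form a closed face of the compact convex set of
$G_J$-invariant probability measures.  By the Krein--Milman theorem, if one of
them has positive weight then so does an ergodic one.

\begin{lemma}\label{lem:start}
If $\cK$ is not affine, then $X$ carries a $\{z\}$-measure of positive weight.
\end{lemma}

\begin{proof}
By amenability there is a $G$-invariant random $k$-graph $r$ on $M\cup\{*\}$
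which extends $h$ and has all its finite induced subgraphs in $\cK$.  Deleting
$z$ and renaming $*$ to $z$ gives a $\{z\}$-measure on $X$.  Suppose that its
weight is zero, so that it is concentrated on $h+W$.

Fix a finite set $V$ with $|V|\ge2$, and let $\Delta$ be the group of all $d$
with $\cK(V)+d=\cK(V)$.  Let $s,s'\in\cK(V)$ differ only at $v$.  Choose
embeddings $f,f'$ of $s,s'$ into $M$, both sending $v$ to $z$.  Let $r_f$ be
the pull-back of $r$ to $V$ along the map which agrees with $f$ on
$V\setminus v$ and sends $v$ to $*$, and define $r_{f'}$ likewise.  Almost
surely $r_f-s$ and $r_{f'}-s'$ are pull-backs of neutral functions, so they lie
in $\Delta$.  On $V\setminus v$ the maps $f$ and $f'$ differ by an element of
$G$, so $r_f$ and $r_{f'}$ have the same distribution.  Considering a value
which they take with positive probability, we get $s-s'\in\Delta$.  By
Lemma~\ref{lem:paths}(a), $\cK(V)$ is a coset of $\Delta$.  Thus $\cK$ is
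affine.
\end{proof}

\subsection*{Measures of small weight}
The following lemma turns rare defects into defects concentrated on a larger
set.

\begin{lemma}\label{lem:sparse}
If $\Omega$ carries ergodic $J$-measures of arbitrarily small positive weight,
then it carries an $I$-measure of positive weight for some $I\supsetneq J$.
\end{lemma}

\begin{proof}
Let $\mu_1,\mu_2,\dots$ be ergodic $J$-measures with positive weights tending
to zero.  For a window $b$ and $J\subseteq I\subseteq b$ put
\[
 \rho_m(I,b)=\bigl\|\mu_m(b\in D\mid\cF_I)\bigr\|_\infty .
\]
This depends only on the $G_J$-orbit of $(I,b)$.  Passing to a subsequence, we
may assume that each $\rho_m(I,b)$ converges to a limit $\rho(I,b)$.  By
ergodicity $\rho(J,b)=0$ for all $b$, while $\rho(b,b)=1$ for some $b$.  Choose
$(I,b)$ with $\rho(I,b)>0$ and $|I|$ as small as possible.  Then
$I\supsetneq J$.

Put $\delta=\rho(I,b)/2$.  For large $m$, let $\mu_m'$ be $\mu_m$ conditioned
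on the event $\mu_m(b\in D\mid\cF_I)>\delta$.  This event has positive
probability and lies in $\cF_I$, so $\mu_m'$ is $G_I$-invariant and
$\mu_m'(b\in D)\ge\delta$.  Let $b'\supseteq J$ be a window not containing $I$.
By Theorem~\ref{thm:JT},
\[
 \mu_m(b'\in D\mid\cF_I)=\mu_m(b'\in D\mid\cF_{I\cap b'}),
\]
and hence $\mu'_m(b'\in D)\le\rho_m(I\cap b',b')$.  This tends to zero by the
choice of $I$.  Any weak limit point of the measures $\mu'_m$ is therefore an
$I$-measure of weight at least $\delta$.
\end{proof}

\subsection*{Histories}
To get from one vertex to two, we walk from $h$ to another member of $X$ and
record the order in which defects first appear.  A \emph{history} consists of a
set $D$ of windows, a linear preorder $\preceq$ on $D$, and a $k$-graph
$t^b\in X$ for each $b\in D$, such that
\begin{enumerate}[label=\textup{(H\arabic*)},itemsep=1pt,topsep=3pt]
\item $b\in D(t^b)\subseteq\{b'\in D:b'\preceq b\}$ for every $b\in D$;
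\item if $b\preceq b'\preceq b$, then $t^b=t^{b'}$ and $b\cap b'\ne\{z\}$.
\end{enumerate}
These conditions are closed, so histories form a compact metrisable space $\cH$
with a continuous action of $G_z$.  The restriction of a history to an initial
segment of $D$ is again a history.

\begin{lemma}\label{lem:histories}
If $\cK$ is not affine, then $\cH$ carries a $\{z\}$-measure of positive weight.
\end{lemma}

\begin{proof}
We first show that every $t\in X$ has a history with $D\supseteq D(t)$.  Let
$B\ni z$ be a large finite subset of $M$.  Apply Lemma~\ref{lem:paths}(b) to
$h|_B$ and $t|_B$, and extend each term of the sequence to a member of $X$
using strong amalgamation and compactness.  We get $h=t_0,t_1,\dots,t_m=t$ in
$X$ and vertices $y_i\in B\setminus z$ such that $t_{i-1}$ and $t_i$ agree on
$B\setminus y_i$.

Let $D$ consist of the windows $b\subseteq B$ which are defects of some $t_i$.
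Preorder them by the least such $i$, and put $t^b=t_i$ for this $i$.  A window
which becomes a defect at step $i$ contains $y_i$.  Thus (H1) and (H2) hold as
far as windows inside $B$ are concerned.  A limit point of these data, as $B$
increases to $M$, is the required history.

The pairs consisting of some $t\in X$ and a history with $D\supseteq D(t)$
therefore form a compact $G_z$-space which projects onto $X$.  The lifts of the
measure of Lemma~\ref{lem:start} to this space form a nonempty invariant
compact convex set.  By amenability one lift is invariant, and its projection
to $\cH$ has positive weight.
\end{proof}

The proof of the next lemma adapts the method by which Jahel and
Tsankov~\cite{JT} analyse invariant random orders of vertices.

\begin{lemma}\label{lem:order}
Let $\mu$ be an ergodic $J$-measure of positive weight on $\cH$.  Then either
$D$ almost surely has a $\preceq$-least element, or $\cH$ carries ergodic
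$J$-measures of arbitrarily small positive weight.
\end{lemma}

\begin{proof}
If $|J|=n$ then $D=\{J\}$ almost surely, so assume that $|J|<n$.  All windows
in this proof contain $J$, and we call two of them \emph{disjoint} if they meet
only in $J$.  Extend $\preceq$ by making the windows outside $D$ one additional
top class, and write $\prec$ for its strict part.

By a \emph{segment} we mean a measurable, almost surely $G_J$-equivariant
choice of an initial segment of $D$.  By ergodicity, a segment meets any given
$G_J$-orbit of windows with probability $0$ or $1$.  Choose a nonempty segment
$D'$ meeting as few orbits as possible, and let $O$ be an orbit which it meets.
Then
\begin{equation}\label{eq:minimal}
 \text{every segment contained in $D'$ and missing $O$ is almost surely empty.}
\end{equation}
Fix an enumeration of one member of $O$.  From now on we regard $O$ as the
$G_J$-orbit of this tuple.

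Lemma~\ref{lem:symmetric} gives pairwise disjoint $b_0,b_1,\ldots\in O$, any
finitely many of which can be permuted arbitrarily by $G_J$.  Call $a,a'\in O$
\emph{adjacent} if $(a,a')$ lies in the $G_J$-orbit of $(b_0,b_1)$.  This
relation is symmetric.  For $a\in O$ put
\[
 \eta(a)=\mu(a'\prec a\mid\cF_a),
\]
where $a'$ is any neighbour of $a$; the choice does not matter.  All $\eta(a)$
have the same distribution $\nu$.  We claim that almost surely
\begin{equation}\label{eq:adjacent}
 a\preceq a'\quad\Longleftrightarrow\quad\eta(a)\le\eta(a')
 \qquad\text{for all adjacent }a,a'.
\end{equation}

By Theorem~\ref{thm:JT} and the law of large numbers, $\eta(b_j)$ is the
limiting frequency of the indices $i$ with $b_i\prec b_j$.  Thus
$b_0\preceq b_1$ implies $\eta(b_0)\le\eta(b_1)$.  In the same way, on the
event $b_0\prec b_1$ we have
\[
 \eta(b_1)-\eta(b_0)=\mu(b_0\preceq b_i\prec b_1\mid\cF_{b_0\cup b_1})
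 \qquad\text{for every }i\ge2.
\]
So if $b_0\prec b_1$ and $\eta(b_0)=\eta(b_1)$, then almost surely $(0,1)$ is a
\emph{gap}, where $(i,j)$ is a gap if $b_i\prec b_j$ and no $l\ne i$ satisfies
$b_i\preceq b_l\prec b_j$.  Each $j$ is the second entry of at most one gap.
By symmetry, the probability that $(0,1)$ is a gap is at most $1/N$ for every
$N$.  This proves~\eqref{eq:adjacent}.

Next we claim that almost surely, for all $a,a'\in O$,
\begin{equation}\label{eq:rank}
 \nu\bigl([\eta(a),\eta(a')]\bigr)>0
 \quad\Longrightarrow\quad
 a\preceq a',\text{ and }a\prec a'\text{ if }\eta(a)<\eta(a').
\end{equation}
The adjacency graph on $O$ is connected, because the stabiliser of the
component of $b_0$ contains $\langle G_{b_0},G_{b_1}\rangle=G_J$.  Take a walk
of length at least two from $a$ to $a'$.  Each inner term can be moved while
its two neighbours stay fixed.  Hence there are infinitely many walks of this
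length whose inner terms are all disjoint from each other and from $a$ and
$a'$.  The values of $\eta$ on these inner terms are independent samples from
$\nu$, and they are independent of $(\eta(a),\eta(a'))$.  If the interval
$[\eta(a),\eta(a')]$ has positive measure, then almost surely $\eta$ is
non-decreasing along one of the walks.  Now \eqref{eq:adjacent} gives
\eqref{eq:rank}.

Let $\lambda$ be the least point of the support of $\nu$.  Suppose first that
$\lambda$ is an atom.  Almost surely some $a\in O$ has $\eta(a)=\lambda$, and
by \eqref{eq:rank} it is a least element of $O$.  Since $D'$ meets $O$, we have
$a\in D'$.  The windows lying strictly below all of $O$ form a segment
contained in $D'$, which is empty by \eqref{eq:minimal}.  So $a$ is a least
element of $D$.

Suppose now that $\lambda$ is not an atom.  For $x>\lambda$ consider the
nonempty segment
\[
 D_x=\{b\in D':b\preceq a\text{ for some }a\in O\text{ with }\eta(a)<x\}.
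\]
Almost surely every $a'\in O$ has $\eta(a')>\lambda$.  Then
$\nu([x,\eta(a')])>0$ for $x$ close to $\lambda$, and $a'\notin D_x$ by
\eqref{eq:rank}.  Hence $\bigcap_{x>\lambda}D_x$ misses $O$, and it is empty by
\eqref{eq:minimal}.  Restricting the history to $D_x$ thus gives ergodic
$J$-measures whose weights are positive and tend to zero as $x$ decreases to
$\lambda$.
\end{proof}

\begin{lemma}\label{lem:two}
If $\cK$ is not affine, then $X$ carries a $J$-measure of positive weight for
some $J$ with $|J|\ge2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:histories} we can choose a maximal $J$ for which $\cH$
carries a $J$-measure of positive weight.  Take an ergodic one.  By
Lemmas~\ref{lem:sparse} and~\ref{lem:order}, the set $C$ of least elements of
$D$ is almost surely nonempty.  By (H1) and (H2), the $k$-graph $t=t^b$ is the
same for all $b\in C$, and $D(t)=C$.  The distribution of $t$ is therefore a
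$J$-measure of positive weight on $X$.

If $J=\{z\}$, then by Theorem~\ref{thm:JT} the set $C$ contains, with positive
probability, two windows which meet only in $z$.  This contradicts (H2).
\end{proof}

\subsection*{Maximal localisation}
One more step shows that a maximally localised change stays away from all
neutral ones.

\begin{lemma}\label{lem:thinning}
Let $\mu$ be an ergodic $J$-measure of positive weight on $X$ whose support
meets $h+W$.  Then $X$ carries ergodic $J$-measures of arbitrarily small
positive weight.
\end{lemma}

\begin{proof}
Fix $0<\varepsilon<1$.  Consider the distributions of pairs $(t,P)$, with
$t\in X$ and $P\subseteq M\setminus J$, such that
\begin{enumerate}[label=\textup{(\alph*)},itemsep=1pt,topsep=3pt]
\item the vertices of $M\setminus J$ lie in $P$ independently with probability
$1-\varepsilon$;
\item almost surely every defect of $t$ contains $J$ and is not contained in
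$J\cup P$;
\item $\Pr(b\in D(t))\ge\varepsilon^n\mu(b\in D)$ for every window $b$.
\end{enumerate}
They form a compact convex $G_J$-invariant set.  To see that it is nonempty,
fix a finite $B\supseteq J$ and sample $P$ as in (a).  Then sample $t$ from
$\mu$ conditioned on having no defect inside $J\cup(P\cap B)$.  This event is
open and contains $h+W$, so it has positive measure.  If $b\supseteq J$ and
$b\cap P=\varnothing$, the event is independent of $\cF_b$ by
Theorem~\ref{thm:JT}, and the conditioning does not change the probability that
$b$ is a defect.  Thus (a) and (c) hold, and (b) holds for windows inside $B$.
Take a weak limit point as $B$ increases to $M$.

By amenability some $G_J$-invariant distribution satisfies (a)--(c).  The
invariant distributions satisfying (a) and (b) form a closed face, because the
distribution of $P$ is ergodic.  Hence there is an ergodic one under which $t$
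has a defect with positive probability.  Its projection to $X$ is an ergodic
$J$-measure, and by (a) and (b) its weight is at most $n\varepsilon$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
By Lemma~\ref{lem:two} there is a set $J$ with $|J|\ge2$ which is maximal such
that $X$ carries a $J$-measure of positive weight.  Let $\mu$ be an ergodic
one.  By Lemmas~\ref{lem:sparse} and~\ref{lem:thinning}, $\supp\mu$ is disjoint
from $h+W$.  Put
\[
 Z=\{t\in\supp\mu+W:t\text{ and }h\text{ differ only at }J\}.
\]
This is a closed $G_J$-invariant subset of $X\setminus(h+W)$.  It remains to
prove that $Z$ is nonempty.  This also gives $|J|\le k$, since $h\notin Z$.

Take $t\in\supp\mu+W$ and put $d=t-h$.  Every defect of $t$ contains $J$.  Fix
a non-principal ultrafilter $\mathcal U$ on $M$, and for $y\in J\setminus z$
define
\[
 d_y(S)=\begin{cases}
  d(S)&\text{if }y\notin S,\\
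  \lim_{p\to\mathcal U}d\bigl((S\setminus y)\cup\{p\}\bigr)&\text{if }y\in S.
 \end{cases}
\]
On any window, $d_y$ is a relabelled copy of the restriction of $d$ to a window
avoiding $y$, and such a window is not a defect of $t$.  As $W$ is invariant
under relabelling, $d_y\in W$.

Hence $t-d_y$ lies in $\supp\mu+W$ and differs from $h$ only at $y$.  Moreover,
if $t$ differs from $h$ only at some other $y'\in J$, then so does $t-d_y$.
Performing this replacement for each $y\in J\setminus z$ in turn, we obtain a
member of $Z$.
\end{proof}

\section{Ramsey classes of hypergraphs}\label{sec:ramsey}

Let $\cK$ be as in Theorem~\ref{thm:ramsey} and assume that $\cK^<$ is a Ramsey
class.  Then $\cK^<$ has the amalgamation property~\cite{N89}.  Let $(M,<)$ be
its Fra\"{\i}ss\'e limit.  Since $\cK^<$ contains all orderings of the members
of $\cK$, the reduct $M$ is a countably infinite homogeneous $k$-graph with age
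$\cK$.  Put $G=\Aut(M)$ and $H=\Aut(M,<)$.  For the same reason we have the
following property.
\begin{enumerate}[label=\textup{(E)},topsep=3pt]
\item If $A\subseteq B\subseteq M$ are finite, then every linear order on $B$
which agrees with $<$ on $A$ is the pull-back of $<$ under some element of
$G_A$.
\end{enumerate}
By Kechris, Pestov and Todor\v cevi\'c~\cite{KPT}, $H$ is extremely amenable:
every continuous action of $H$ on a nonempty compact space has a fixed point.
The same holds for its open subgroups $H_A$~\cite{BPT}.

We first check that Section~\ref{sec:local} applies.  The amenability argument
is standard (compare~\cite{KPT,AKL}).

\begin{lemma}\label{lem:ramsey-primitive}
The group $G$ is amenable and $M$ is hereditarily primitive.
\end{lemma}

\begin{proof}
Let $G$ act continuously on a nonempty compact space, and let $\omega$ be a
point fixed by $H$.  If the translates of $<$ by $g$ and $g'$ agree on a finite
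set $A$, then $g'\in G_AgH$, and so $g'\omega\in G_Ag\omega$.  Hence the map
sending the $g$-translate of $<$ to $g\omega$ is well-defined and uniformly
continuous.  By (E) it extends to a continuous equivariant map on the space of
all linear orders of $M$.  The image of the uniformly random order is an
invariant measure.

Let $A$ be finite and nonempty.  By (E), every vertex outside $A$ can be moved
by $G_A$ both below and above $A$, so it is not fixed by $G_A$.  A finite orbit
outside $A$ would give a fixed vertex after adding all its other points to $A$.
So all such orbits are infinite, and the same follows for $A=\varnothing$.

Now let $A$ be any finite set, and suppose that an orbit $O$ of $G_A$ outside
$A$ has a nontrivial invariant equivalence relation $\sim$.  The group $H_A$
fixes a point of the compact space of linear orders on $O/{\sim}$.  Hence no
element of $H_A$ swaps two classes.

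By (E) there are inequivalent $y,y'\in O$ with $A<y<y'$.  Choose $u\sim y$ with
$u\ne y$.  Again by (E), the orbit of $y$ under $G_{A\cup\{y',u\}}$ contains a
vertex $y''>y'$, and $y''\sim u\sim y$.  The transposition of $y$ and $y'$ is
an automorphism of the $k$-graph induced on $A\cup\{y,y'\}$, because the two
vertices have the same type over $A$ and edges are unordered.  Consequently the
map which fixes $A$ and sends $(y,y')$ to $(y',y'')$ is a partial automorphism.
It preserves $<$, so it extends to an element of $H_A$.  This element swaps the
classes of $y$ and $y'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ramsey}]
If $\cK$ or $\cK^c$ is a free amalgamation class, then $\cK^<$ is a Ramsey
class by the Ne\v set\v ril--R\"odl theorem~\cite{NR77,NR83}.  Conversely,
assume that $\cK^<$ is a Ramsey class and keep the notation above.

Suppose first that $\cK$ is not affine, and take $J$ and $Z$ from
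Proposition~\ref{prop:local}.  Let $t_0\in Z$ be fixed by $H_J$.  Consider the
$k$-sets $S\supseteq J$ with $J<S\setminus J$.  Two of them lie in the same
$H_J$-orbit whenever $h$ takes the same value on them.  So there is $\varphi$
with $t_0(S)=\varphi(h(S))$ for all such $S$.  By (E), $G_J$ can move any
finite subset of $M\setminus J$ above $J$.  A limit of $G_J$-translates of
$t_0$ is therefore a uniform member of $Z$, and Lemma~\ref{lem:uniform}
applies.

Suppose now that $\cK$ is affine.  Consider the compact space of $k$-graphs on
$M\cup\{*\}$ which extend $h$ and have their finite induced subgraphs in $\cK$.
The group $H$ fixes one of them.  As $H$ is transitive on $(k-1)$-sets, in this
extension either all or none of the $k$-sets containing $*$ are edges.  Passing
to complements, we may assume that $\cK$ is closed under adding isolated
vertices.  Then each $\cK(V)$ contains $0$, so it is a group.  If some member
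of $\cK$ has an edge, then $\cK(V)$ contains every $k$-graph with a single
edge, and $\cK$ is the class of all finite $k$-graphs.  Otherwise $\cK$ is the
class of edgeless ones.  Both are free amalgamation classes.
\end{proof}

\section{EPPA for 3-uniform hypergraphs}\label{sec:eppa}

For $k=3$, a uniform member of $Z$ can be found without the Ramsey property.
The affine case is where two-graphs appear.

\begin{lemma}\label{lem:affine}
Let $M$ and $\cK$ be as in Theorem~\ref{thm:eppa}.  If $\cK$ is affine, then it
is the class of all edgeless $3$-graphs, all complete $3$-graphs, all
two-graphs, or all $3$-graphs.
\end{lemma}

\begin{proof}
By Ramsey's theorem, $\cK$ contains all edgeless or all complete $3$-graphs.
Since the conclusion is invariant under complementation, we may assume that
every $\cK(V)$ is a group, and also that some member of $\cK$ has an edge.

A \emph{book} on $V$ is a $3$-graph with edges $\{x,y,u\}$, $u\in U$, where
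$x,y$ are fixed and $\varnothing\ne U\subseteq V\setminus\{x,y\}$.  It is
\emph{full} if $U=V\setminus\{x,y\}$.  By Lemma~\ref{lem:paths}, the group
$\cK(V)$ is generated by the books which it contains.  A book is a two-graph if
and only if it is full.  The full books are the two-graphs associated with
one-edge graphs, so they generate all two-graphs on $V$.

If $\cK\subseteq\cT$, then for $|V|\ge3$ the nonzero group $\cK(V)$ contains a
full book, and hence all of them.  Thus $\cK=\cT$.

Otherwise, for $|V|\ge4$ the group $\cK(V)$ is not contained in $\cT$, so it
contains a book which is not full.  Choose $u\in U$ and
$u'\in V\setminus(U\cup\{x,y\})$.  Add this book to its image under the
transposition of $u$ and $u'$, and delete $u'$.  We obtain a member of $\cK$
with $|V|-1$ vertices and exactly one edge.  It follows that $\cK$ contains all
finite $3$-graphs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eppa}]
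The implication (4)$\Rightarrow$(1) is due to Siniora and Solecki~\cite{SS} for
free amalgamation classes and to Brenner, Hubi\v cka and
Kone\v cn\'y~\cite{BHK} for two-graphs.  The implication (1)$\Rightarrow$(2) is
trivial.  If $\cK$ has EPPA, then $G=\Aut(M)$ has a dense increasing union of
compact subgroups~\cite{KR}, which gives (2)$\Rightarrow$(3).

Assume (3).  If $\cK$ is affine, then (4) follows from Lemma~\ref{lem:affine}.
Otherwise take $J$ and $Z$ from Proposition~\ref{prop:local}.  If $|J|=3$,
every member of $Z$ is uniform.  If $|J|=2$, choose an ergodic $G_J$-invariant
measure on $Z$.  By Theorem~\ref{thm:JT}, the random values $t(J\cup\{w\})$ for
$w\in M\setminus J$ are independent.  The distribution of each depends only on
$h(J\cup\{w\})$.  Let $\varphi(i)$ be a value which has positive probability
when $h(J\cup\{w\})=i$.  The $k$-graph obtained from $h$ by applying $\varphi$
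on all triples containing $J$ then lies in the support of the measure, so it is
a uniform member of $Z$.  In both cases Lemma~\ref{lem:uniform} gives (4).
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Theorem~\ref{thm:ramsey} settles the Ramsey problem for freely ordered uniform
hypergraphs, and for $k=2$ its proof does not use the Lachlan--Woodrow theorem.
The classification of EPPA classes obtained here is only partial.

\subsection{More colours}
It is essential that a $k$-set has only two possible states: in
Lemma~\ref{lem:uniform} we used that a map $\ZZ\to\ZZ$ is bijective or
constant.  Metric spaces with distances in $\{1,2,3,4\}$ form a Ramsey class
when freely ordered~\cite{N07}, although no single distance can be used for all
new pairs in all amalgams.

\subsection{EPPA in higher arities}
The $k$-graphs with an even number of edges on every $k+1$ vertices generalise
two-graphs, and EPPA for them is announced in~\cite{BHK}.  We expect that they
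are the only exceptions.

\begin{conjecture}
Let $k\ge3$ and let $\cK$ be the age of a countably infinite homogeneous
$k$-graph with amenable automorphism group.  Then $\cK$ or $\cK^c$ is either a
free amalgamation class or the class of all finite $k$-graphs with an even
number of edges on every $k+1$ vertices.
\end{conjecture}

Two main steps are missing.  Proposition~\ref{prop:local} holds for every $k$,
but our argument for finding a uniform member of $Z$ from amenability alone
requires $|J|\ge k-1$.  Moreover, we do not know whether every countably
infinite homogeneous $k$-graph with $k\ge3$ is hereditarily primitive.  A
positive answer for $k=3$ would remove this assumption from
Theorem~\ref{thm:eppa}.

\end{document}
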